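\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.6cm]{geometry}

\title{The existence threshold for logistic growth\\ with seasonally moving refuges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\af}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}
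\newcommand{\be}{\mathbf e}

\begin{document}
\maketitle

\begin{abstract}
We study the periodic-parabolic logistic equation with measurable coefficients and an arbitrary measurable moving refuge. We identify the upper end of the parameter interval on which a positive periodic solution exists as the least action of a periodic flow of densities in the refuge, and we determine the long-time behaviour of positive solutions for every value of the parameter. A necessary and sufficient condition for the interval to be bounded is given in terms of thermal capacity. It involves neither the operator nor the boundary conditions. For regular refuges it reduces to the existence of a closed path in the refuge, which may need several periods to close up.
\end{abstract}

\section{Introduction}

The subject of this paper is the periodic-parabolic logistic problem
\begin{equation}\label{eq:main}
\begin{aligned}
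\partial_tu+\mathcal A(t)u&=\mu u-h(x,t,u)u&&\text{in }\Omega\times\R,\\
\mathcal B(t)u&=0&&\text{on }\partial\Omega\times\R,\\
u(\cdot,t+T)&=u(\cdot,t)&&\text{for }t\in\R.
\end{aligned}
\end{equation}
Here $u$ is the density of a population in a bounded domain $\Omega\subseteq\R^N$, the operator $\mathcal A(t)$ is uniformly elliptic in divergence form, and $\mathcal B(t)$ imposes Dirichlet, Neumann, Robin or mixed conditions. All data are $T$-periodic in time. The crowding rate $h$ is non-decreasing in $u$. In the \emph{model case} $h=b(x,t)g(x,t,u)$, where $b\geq0$ is bounded and $g$ increases from $0$ to $\infty$ with $u$. The zero set of $b$ is then a refuge from crowding, and it may move with the seasons.

For a bounded $T$-periodic function $m$, let $\mu_1(m)$ be the principal periodic eigenvalue of $\partial_t+\mathcal A(t)+m$ under the boundary conditions $\mathcal B(t)$. Building on Hess \cite{He} and Du and Peng \cite{DP}, Daners and Zeaiter \cite[Theorem~1.1]{DZ} treated the model case with $g$ continuous and $\partial_ug$ continuous and positive. They showed that \eqref{eq:main} has a positive solution exactly when
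\begin{equation}\label{eq:DZ}
\mu_1(0)<\mu<\mu^*(b):=\lim_{\gamma\to\infty}\mu_1(\gamma b),
\end{equation}
and that this solution is unique and linearly stable. For smooth data see also \cite{AAL}. The theorem does not evaluate $\mu^*(b)$, and it does not say whether the interval \eqref{eq:DZ} is bounded. We answer both questions for every measurable weight.

By a \emph{migration} we mean a bounded $T$-periodic probability density $\rho(\cdot,t)$ on $\Omega$, together with a velocity field $v$ such that $\partial_t\rho+\dv(\rho v)=0$, for which the \emph{action} $J(\rho,v)$ is finite. For $\mathcal A=-\Delta$ with Dirichlet or Neumann conditions,
\[
J(\rho,v)=\frac1T\int_0^T\!\!\int_\Omega\Bigl(|\nabla\sqrt\rho|^2+\frac14\rho|v|^2\Bigr)\,dx\,dt .
\]
The general case is in Definition~\ref{def:mig}. We set $h_\infty(x,t):=\lim_{\xi\to\infty}h(x,t,\xi)\in[0,\infty]$ and, with $0\cdot\infty=0$,
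\begin{equation}\label{eq:mustar}
\mu^*:=\inf\Bigl\{J(\rho,v)+\frac1T\int_0^T\!\!\int_\Omega h_\infty\rho\,dx\,dt\colon(\rho,v)\text{ a migration}\Bigr\}.
\end{equation}
The assumptions of Section~\ref{sec:ass} are in force in all theorems. They do not require $h$ to be continuous in $(x,t)$, or to be differentiable or unbounded in $u$.

\begin{theorem}\label{thm:main}
Problem \eqref{eq:main} has a non-trivial non-negative solution if and only if $\mu_1(0)<\mu<\mu^*$. The infimum \eqref{eq:mustar} is attained if it is finite. In the model case it equals $\mu^*(b)$, which is thus the least action of a migration with $\rho=0$ a.e.\ on $\{b>0\}$.

Moreover, let $u$ solve the initial value problem with $0\leq u(0)\in L^\infty(\Omega)$, $u(0)\neq0$. As $t\to\infty$ the following holds.
\begin{enumerate}[\upshape(i)]
\item If $\mu\leq\mu_1(0)$, then $\|u(t)\|_\infty\to0$.
\item If $\mu_1(0)<\mu<\mu^*$, then the positive periodic solution $u_\mu$ is unique and stable, and $\|u(t)-u_\mu(t)\|_\infty\to0$. Under the additional hypothesis \textup{(D)} of Assumption~\ref{ass:h}, $u_\mu$ is linearly stable and the convergence is exponential.
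\item If $\mu\geq\mu^*$, then $\|u(t)\|_2\to\infty$ and $t^{-1}\log\|u(t)\|_\infty\to\mu-\mu^*$.
\end{enumerate}
\end{theorem}

The nonlinearities in \cite{DZ} satisfy (D), so this contains \cite[Theorem~1.1]{DZ}.

Our second theorem decides when $\mu^*(b)$ is finite. Let $G$ be the heat kernel, extended by zero for $t\leq0$. For a bounded measurable set $F\subseteq\R^{N+1}$ put
\[
\capa(F):=\sup\Bigl\{\iint f\colon 0\leq f\in L^\infty,\ f=0\text{ off }F,\ G*f\leq1\Bigr\}.
\]
This ignores null sets, and for open sets it is the usual thermal capacity \cite{Wa}. We write
\[
E:=\{(x,t)\in\Omega\times\R\colon b(x,t)>0\},\qquad C(x,t,r):=B(x,r)\times(t-r^2,t+r^2).
\]
An \emph{$\eps$-corridor} is a pair of Lipschitz functions $y\colon\R\to\Omega$ and $R\colon\R\to(0,\infty)$, periodic with period $kT$ for some integer $k\geq1$, such that $R(|\dot y|+|\dot R|)\leq1$ a.e.\ and
\begin{equation}\label{eq:clear}
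B(y(t),R(t))\subseteq\Omega,\qquad\capa\bigl(E\cap C(y(t),t,R(t))\bigr)\leq\eps R(t)^N\qquad\text{for all }t.
\end{equation}

\begin{theorem}\label{thm:corridor}
There is $\eps_N>0$, depending only on $N$, such that the following assertions are equivalent for every bounded measurable $T$-periodic $b\geq0$.
\begin{enumerate}[\upshape(a)]
\item $\mu^*(b)<\infty$.
\item There is a migration with $\rho=0$ a.e.\ on $E$.
\item There is an $\eps$-corridor for every $\eps>0$.
\item There is an $\eps_N$-corridor.
\end{enumerate}
In particular, the finiteness of $\mu^*(b)$ depends neither on $\mathcal A(t)$ nor on $\mathcal B(t)$.
\end{theorem}

For regular sets the capacity can be removed. Let $Q_0$ and $Q_+$ be the largest open subsets of $\Omega\times\R$ on which $b=0$ a.e.\ and $b>0$ a.e., respectively. We say that $b$ has the \emph{segment property} if $(\Omega\times\R)\setminus Q_0$ is a countable union of compact sets $K$, each admitting a vector $\be\in\R^{N+1}$ with $K+s\be\subseteq Q_+$ for $0<s\leq1$. This holds if $E$ is the part in $\Omega\times\R$ of a locally finite union of open sets with continuous boundary, such as Lipschitz domains. These sets may touch or overlap.

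\begin{theorem}\label{thm:path}
If $b$ has the segment property, then $\mu^*(b)<\infty$ if and only if $Q_0$ contains the graph of a continuous $kT$-periodic path for some integer $k\geq1$. For $N=1$ one can take $k=1$.
\end{theorem}

That a $T$-periodic path in $Q_0$ is sufficient goes back to Daners and Thornett \cite{DT}; see also \cite{LG} and \cite[Lemma~4.6]{DZ}. Necessity was proved by L\'opez-G\'omez \cite{LG} for a family of tubular refuges, and by Aleja, Ant\'on and L\'opez-G\'omez \cite{AAL} for certain critical configurations. The latter paper records that the converse in more general situations was left open in \cite{LG}. The examples in Section~\ref{sec:path} show that a $T$-periodic path is not necessary in general. For $N\geq2$ every value of $k$ can be the least possible one, and the segment property cannot be dropped even if $N=1$ and $b$ is smooth.

Formula \eqref{eq:mustar} belongs to the family of variational principles of Donsker and Varadhan \cite{DV} and Holland \cite{Ho}. For $\partial_t-\Delta$ on a torus with a bounded potential, a min-max version appears in Bogosel, Mazari-Fouquer and Nadin \cite{BMN}, following Nadin \cite{Na}. As they do, we use the product of a solution and an adjoint solution. We write the kinetic term in the manner of Benamou and Brenier \cite{BB}. The new points are the rough setting and, above all, infinite potentials, for which the limit problem can be reducible. Theorem~\ref{thm:corridor} is a parabolic relative of the capacity criteria of Molchanov and of Maz'ya and Shubin \cite{MS}. The existence part of Theorem~\ref{thm:main} is an analogue of the theorem of Brezis and Oswald \cite{BO}; for periodic problems on smooth domains compare \cite{GK}. We do not address the set on which $u_\mu$ blows up as $\mu\uparrow\mu^*$.

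\section{Precise assumptions}\label{sec:ass}

We use the linear setting of \cite{DZ}. The boundary is a disjoint union $\Gamma_0\cup\Gamma_1$, where $\Gamma_0$ is closed and $\Omega$ is Lipschitz near $\overline{\Gamma_1}$. No regularity is assumed elsewhere. Let $V$ be the closure in $H^1(\Omega)$ of the restrictions of functions in $C_c^\infty(\R^N\setminus\Gamma_0)$. The pair $(\mathcal A(t),\mathcal B(t))$ is given by the form
\[
\af(t,u,\theta):=\int_\Omega\bigl((a\nabla u+u\bd)\cdot\nabla\theta+(\bc\cdot\nabla u+c_0u)\theta\bigr)\,dx+\int_{\Gamma_1}\beta_0u\theta\,d\sigma
\]
on $V$, with associated operator $A(t)\colon V\to V'$. The coefficients are real, bounded, measurable and $T$-periodic. The symmetric part $a_s$ of the matrix $a$ is uniformly positive definite. Hence $\af(t,u,u)+\omega\|u\|_2^2\geq\alpha\|u\|_V^2$ for some $\alpha,\omega>0$. We put $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma_1\times(0,T)$, and we abbreviate $L^2((0,T),V)$ to $L^2(V)$. Solutions are understood in
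\[
W:=\{u\in L^2(V)\colon\dot u\in L^2((0,T),V')\}\subseteq C([0,T],L^2(\Omega)),
\]
or in its counterpart on other bounded time intervals.

\begin{assumption}\label{ass:h}
The function $h\colon\Omega\times\R\times[0,\infty)\to[0,\infty)$ is measurable in $(x,t)$, $T$-periodic in $t$, and continuous and non-decreasing in $\xi$. The functions $h[\xi]:=h(\cdot,\cdot,\xi)$ are bounded, and $h[0]=0$. For $(x,t)$ in a set of positive measure, $h(x,t,\cdot)$ is strictly increasing.

Only where we say so, we also assume:
\begin{itemize}
\item[(D)] $\partial_\xi h$ exists, is continuous in $\xi$ and is bounded for bounded $\xi$. For $(x,t)$ in a set of positive measure it is positive for all $\xi>0$.
\end{itemize}
\end{assumption}

For a function $u$ we write $h[u]$ for $h(x,t,u(x,t))$.

\begin{definition}\label{def:mig}
A \emph{migration} is a pair of $T$-periodic measurable functions $\rho\geq0$ and $v$ on $\Omega\times\R$ such that $\rho$ is bounded, $\int_\Omega\rho(t)\,dx=1$, $w:=\sqrt\rho\in L^2(V)$, $wv\in L^2(Q,\R^N)$ and
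\begin{equation}\label{eq:cont}
\iint_{\Omega\times\R}\rho\,(\partial_t\theta+v\cdot\nabla\theta)=0\qquad\text{for all }\theta\in C_c^\infty(\R^{N+1}).
\end{equation}
Its \emph{action} is
\[
J(\rho,v):=\frac1T\int_0^T\af(t,w,w)\,dt+\frac1{4T}\iint_Qa_s^{-1}q\cdot q,\qquad q:=wv+(a-a^\top)\nabla w+(\bd-\bc)w.
\]
\end{definition}

By \eqref{eq:cont} and density, $\rho\in W$ and $\langle\dot\rho,\theta\rangle=\int_\Omega\rho v\cdot\nabla\theta$ for $\theta\in V$. We use the same formula for $J$ on pairs defined only on $Q$. The coercivity of $\af$ gives constants $c,C>0$ with
\begin{equation}\label{eq:coercive}
J(\rho,v)\geq c\bigl(\|w\|_{L^2(V)}^2+\|wv\|_{L^2(Q)}^2\bigr)-C\iint_Q\rho .
\end{equation}

Let $U_m(t,s)$ be the evolution system of $A(t)+m(t)$. The following facts are in \cite{Da} and \cite[Sections~2--4]{DZ}.

\begin{proposition}\label{prop:lin}
Let $m$, $m'$ and $m_n$ be bounded and $T$-periodic.
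\begin{enumerate}[\upshape(i)]
\item The equation $\dot u+A(t)u+mu=f$ is well posed in $W$, and non-negative data give non-negative solutions. If $m\leq m'$, then $0\leq U_{m'}(t,s)\leq U_m(t,s)$.
\item $U_m(t,s)$ is bounded on $L^2$ and on $L^\infty$, uniformly for bounded $t-s$. For $t>s$ it maps $L^2$ boundedly into $L^\infty$, and it maps non-zero non-negative functions to functions that are positive a.e. The same is true of its adjoint.
\item $\spr(U_m(T,0))=e^{-\mu_1(m)T}$. The number $\mu_1(m)$ is the only periodic eigenvalue with a non-negative eigenfunction, and that eigenfunction is unique up to a factor.
\item If $m\leq m'$ and $m\neq m'$, then $\mu_1(m)<\mu_1(m')$. If $m_n\to m$ boundedly a.e., then $\mu_1(m_n)\to\mu_1(m)$.
\end{enumerate}
\end{proposition}

By (ii), $U_m(T,0)$ is a Hilbert--Schmidt operator. Since the spectral radius is norm continuous on compact operators,
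\begin{equation}\label{eq:spr}
\spr(S_n)\to\spr(S)
\end{equation}
whenever $0\leq S_n\leq U_m(T,0)$ and the kernels of $S_n$ converge a.e.\ to the kernel of $S$.

We also need the chain rule. If $u_1,u_2\in W\cap L^\infty(Q)$ and $F$ is of class $C^2$ with $\nabla F(0)=0$, then
\begin{equation}\label{eq:chain}
\Bigl[\int_\Omega F(u_1,u_2)\,dx\Bigr]_0^T=\sum_{i=1}^2\int_0^T\langle\dot u_i,\partial_iF(u_1,u_2)\rangle\,dt .
\end{equation}
It follows by mollification in time, because $\partial_iF(u_1,u_2)\in L^2(V)$.

\section{Principal eigenvalues and migrations}\label{sec:var}

The aim of this section is the following formula.

\begin{theorem}\label{thm:var}
Let $0\leq m_1\leq m_2\leq\cdots$ be bounded and $T$-periodic, with pointwise limit $m\leq\infty$. Then
\[
\lim_{n\to\infty}\mu_1(m_n)=\inf\Bigl\{J(\rho,v)+\frac1T\iint_Qm\rho\colon(\rho,v)\text{ a migration}\Bigr\},
\]
and the infimum is attained if it is finite.
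\end{theorem}

Both inequalities start from one identity. Let $m$ be bounded, and let $\varphi\in W\cap L^\infty(Q)$ be an a.e.\ positive solution of $\dot\varphi+A(t)\varphi+m\varphi=\lambda\varphi$. Let $0\leq\rho\in W\cap L^\infty(Q)$ have constant mass and satisfy $\langle\dot\rho,\theta\rangle=\int_\Omega j\cdot\nabla\theta$ for $\theta\in V$, where $j\in L^2(Q,\R^N)$. For $\eps>0$ put
\[
L:=\frac{\nabla\varphi}{\varphi+\eps},\qquad\kappa:=\frac{\varphi}{\varphi+\eps}.
\]
Applying \eqref{eq:chain} to $\rho\log(1+\varphi/\eps)$ gives
\begin{multline}\label{eq:basic}
\Bigl[\int_\Omega\rho\log(\varphi+\eps)\Bigr]_0^T
=\iint_Q\bigl(j\cdot L-(aL+\kappa\bd)\cdot(\nabla\rho-\rho L)-\rho\,\bc\cdot L\bigr)\\
+\iint_Q\kappa(\lambda-m-c_0)\rho-\iint_\Sigma\kappa\beta_0\rho .
\end{multline}

\begin{lemma}\label{lem:lower}
If $m$ is bounded and $(\rho,v)$ is a migration, then $\mu_1(m)\leq J(\rho,v)+\frac1T\iint_Qm\rho$.
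\end{lemma}

\begin{proof}
Apply \eqref{eq:chain} to $F(\rho)$ with $F'(\rho)=\log(1+\rho/\eps)$. By periodicity, $\iint_Q\frac{\rho}{\rho+\eps}\,wv\cdot\nabla w=0$. Letting $\eps\to0$,
\begin{equation}\label{eq:orth}
\iint_Qwv\cdot\nabla w=0 .
\end{equation}
Now take $\lambda=\mu_1(m)$ and let $\varphi$ be a principal eigenfunction. With $\eta_\eps:=wL$, identity \eqref{eq:basic} becomes
\[
\iint_Q\kappa(\lambda-m)\rho=\iint_Q\bigl((a\eta_\eps+\kappa w\bd)\cdot(2\nabla w-\eta_\eps)+w(\bc-v)\cdot\eta_\eps+\kappa c_0\rho\bigr)+\iint_\Sigma\kappa\beta_0\rho .
\]
By ellipticity, $\eta_\eps$ is bounded in $L^2(Q)$. Since $|\eta_\eps|$ increases as $\eps\downarrow0$, we get $\eta_\eps\to\eta:=w\nabla\varphi/\varphi$ in $L^2(Q)$. From $\nabla(\kappa w)=\kappa\nabla w+(1-\kappa)\eta_\eps$ we see that $\kappa w\to w$ in $L^2(V)$, so the boundary term converges too. Passing to the limit and substituting $\eta=\nabla w+\zeta$, we find
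\[
\lambda T-\iint_Qm\rho=\int_0^T\af(t,w,w)\,dt-\iint_Qwv\cdot\nabla w-\iint_Q(a_s\zeta\cdot\zeta+q\cdot\zeta).
\]
The claim follows from \eqref{eq:orth} and $-a_s\zeta\cdot\zeta-q\cdot\zeta\leq\frac14a_s^{-1}q\cdot q$.
\end{proof}

The next lemma does not assume periodicity.

\begin{lemma}\label{lem:product}
Let $m$ be bounded, $\lambda\in\R$, and let $\varphi_*,\psi_*\in L^\infty(\Omega)$ be non-negative and non-zero. Put
\begin{gather*}
\varphi(t):=e^{\lambda t}U_m(t,0)\varphi_*,\qquad\psi(t):=e^{\lambda(T-t)}U_m(T,t)^*\psi_*,\\
\rho:=\varphi\psi,\qquad v:=a^\top\frac{\nabla\psi}{\psi}-a\frac{\nabla\varphi}{\varphi}+\bc-\bd .
\end{gather*}
Then $\frac d{dt}\int_\Omega\rho\theta=\int_\Omega\rho v\cdot\nabla\theta$ for $\theta\in C^\infty(\R^N)$. Moreover $w=\sqrt\rho\in L^2(V)$, $wv\in L^2(Q,\R^N)$ and
\begin{equation}\label{eq:product}
TJ(\rho,v)+\iint_Qm\rho=\lambda\iint_Q\rho-\frac12\Bigl[\int_\Omega H(\varphi,\psi)\Bigr]_0^T .
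\end{equation}
Here $H(\varphi,\psi):=\varphi\psi\log(\varphi/\psi)$, extended continuously by $0$ where $\varphi\psi=0$.
\end{lemma}

\begin{proof}
Both $\varphi$ and $\psi$ are bounded and positive a.e.\ in $Q$. The function $\psi$ solves the time-reversed equation with $(a,\bd,\bc)$ replaced by $(a^\top,\bc,\bd)$. Hence
\[
\frac d{dt}\int_\Omega\theta\varphi\psi=\af(t,\theta\varphi,\psi)-\af(t,\varphi,\theta\psi)=\int_\Omega j\cdot\nabla\theta,
\]
where $j=\varphi a^\top\nabla\psi-\psi a\nabla\varphi+(\bc-\bd)\rho=\rho v$ lies in $L^2(Q,\R^N)$. So \eqref{eq:basic} applies, and its first integrand simplifies to
\[
-\psi(\varphi+2\eps)\,aL\cdot L-\kappa\,\bd\cdot\nabla\rho-(1-\kappa)\rho\,\bd\cdot L .
\]
Since $\rho|L|\leq\psi|\nabla\varphi|$, all terms in \eqref{eq:basic} other than the quadratic one stay bounded as $\eps\to0$. By Fatou's lemma, $X:=w\nabla\varphi/\varphi$ is square integrable. Dominated convergence now gives
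\[
\Bigl[\int_\Omega\rho\log\varphi\Bigr]_0^T=\iint_Q\bigl(-a_sX\cdot X-\bd\cdot\nabla\rho+(\lambda-m-c_0)\rho\bigr)-\iint_\Sigma\beta_0\rho .
\]
By symmetry, $Y:=w\nabla\psi/\psi$ is square integrable and
\[
-\Bigl[\int_\Omega\rho\log\psi\Bigr]_0^T=\iint_Q\bigl(-a_sY\cdot Y-\bc\cdot\nabla\rho+(\lambda-m-c_0)\rho\bigr)-\iint_\Sigma\beta_0\rho .
\]
Approximating $w$ by $\sqrt{\rho+\eps}-\sqrt\eps$ shows that $w\in L^2(V)$ and $\nabla w=\frac12(X+Y)$. Further, $wv=a^\top Y-aX+(\bc-\bd)w$, so that $q=a_s(Y-X)$. Therefore
\[
\tfrac12(a_sX\cdot X+a_sY\cdot Y)=a\nabla w\cdot\nabla w+\tfrac14a_s^{-1}q\cdot q ,
\]
and \eqref{eq:product} is the mean of the two identities.
\end{proof}

In the situation of Theorem~\ref{thm:var}, the kernels of $U_{m_n}(T,0)$ decrease to the kernel of an operator $S$; compare \cite{DT}. By \eqref{eq:spr},
\begin{equation}\label{eq:S}
\spr(S)=e^{-\lambda T},\qquad\lambda:=\lim_{n\to\infty}\mu_1(m_n).
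\end{equation}
The operator $S$ can be reducible, and its positive eigenfunctions can be orthogonal to those of $S^*$. We therefore pass to a subset that plays the role of a basic class in Perron--Frobenius theory.

\begin{lemma}\label{lem:class}
If $\lambda<\infty$, then there are a set $D\subseteq\Omega$ and bounded functions $\varphi_*,\psi_*$, positive on $D$ and zero elsewhere, such that $\int_\Omega\varphi_*\psi_*=1$ and
\[
e^{\lambda T}S\varphi_*=\varphi_*,\qquad e^{\lambda T}S^*\psi_*=\psi_*\qquad\text{on }D.
\]
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the family of measurable sets $D$ with $\spr(1_DS1_D)=\spr(S)$. By \eqref{eq:spr} it is closed under decreasing countable intersections. Put $D_1=\Omega$, and choose $D_{i+1}\subseteq D_i$ in $\mathcal F$ with measure within $1/i$ of the infimum among such sets. Then $D:=\bigcap_iD_i$ is minimal in $\mathcal F$ up to null sets.

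The Krein--Rutman theorem provides non-negative eigenfunctions $\varphi_*$ and $\psi_*$ of $1_DS1_D$ and its adjoint for the eigenvalue $\spr(S)>0$. They are bounded by Proposition~\ref{prop:lin}(ii). The sets $\{\varphi_*>0\}$ and $\{\psi_*>0\}$ belong to $\mathcal F$, so both equal $D$. It remains to normalise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
By Lemma~\ref{lem:lower}, $\lambda$ is at most the infimum. Assume $\lambda<\infty$. Let $\varphi_n,\psi_n,\rho_n,v_n$ be given by Lemma~\ref{lem:product} for $m_n$, $\lambda$ and the functions of Lemma~\ref{lem:class}. The sequences $\varphi_n$ and $\psi_n$ are bounded and decreasing. Hence $\rho_n(t)$ decreases to some $\rho(t)$ for each $t\in[0,T]$, and
\[
\int_\Omega\rho(t)=e^{\lambda T}\langle S\varphi_*,\psi_*\rangle=1 .
\]
On $D$, the pairs $(\varphi_n,\psi_n)$ at $t=0$ and at $t=T$ both converge to $(\varphi_*,\psi_*)$. Off $D$, the product $\varphi_n\psi_n$ vanishes at both times. Thus $\rho(0)=\rho(T)$, and the bracket in \eqref{eq:product} tends to zero. Consequently
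\[
J(\rho_n,v_n)+\frac1T\iint_Qm_n\rho_n\to\lambda .
\]
By \eqref{eq:coercive}, along a subsequence $w_n\rightharpoonup w=\sqrt\rho$ in $L^2(V)$ and $w_nv_n\rightharpoonup p$ in $L^2(Q,\R^N)$. Also $w_n\to w$ strongly in $L^2(Q)$. Put $v:=p/w$ where $w>0$ and $v:=0$ elsewhere. The continuity equation passes to the limit. Since $\rho(0)=\rho(T)$, the periodic extension of $(\rho,v)$ is a migration.

The corresponding field $q$ is $1_{\{w>0\}}$ times the weak limit of $q_n$. The quadratic form $\int_0^T(\af(t,w,w)+\omega\|w\|_2^2)\,dt$ is non-negative and continuous on $L^2(V)$, so it is weakly lower semicontinuous. Hence $J(\rho,v)\leq\liminf J(\rho_n,v_n)$. Finally, $m_i\rho\leq m_n\rho_n$ for $i\leq n$. Letting first $n\to\infty$ and then $i\to\infty$, we obtain $J(\rho,v)+\frac1T\iint_Qm\rho\leq\lambda$.
\end{proof}

\section{The periodic-parabolic logistic equation}

We now prove Theorem~\ref{thm:main}. Theorem~\ref{thm:var} with $m_n=h[n]$ shows that \eqref{eq:mustar} is attained if it is finite, and that
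\begin{equation}\label{eq:limit}
\mu_1(h[\xi])\uparrow\mu^*\qquad\text{as }\xi\to\infty .
\end{equation}
The left side is strictly increasing in $\xi$ by Proposition~\ref{prop:lin}(iv). In the model case $h[n]$ and $nb$ have the same pointwise limit, so $\mu^*=\mu^*(b)$.

We use monotone iteration of the period map, as in \cite{He}. The map $\xi\mapsto h(x,t,\xi)\xi$ is continuous and non-decreasing. After truncation it is a bounded monotone perturbation of $A(t)$. The initial value problem is therefore uniquely solvable \cite[Chapter~2]{Li}, and testing with positive parts gives the comparison principle. For $0\leq u(0)\in L^\infty(\Omega)$ we get $0\leq u(t)\leq e^{\mu t}U_0(t,0)u(0)$, so the truncation can be removed and $u$ is global. The same bound and Proposition~\ref{prop:lin}(ii) show that non-negative periodic weak solutions are bounded. Since $u$ solves a linear equation with the bounded potential $h[u]$, it is positive a.e.\ for $t>0$ unless $u(0)=0$.

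The difference of two ordered solutions is a subsolution of the linear equation. Comparing with the solutions that start from the maximum and the minimum of the data, we obtain for any two solutions
\begin{equation}\label{eq:lip}
|u(t)-\tilde u(t)|\leq e^{\mu(t-s)}U_0(t,s)|u(s)-\tilde u(s)|\qquad(t\geq s).
\end{equation}
The period map $P\colon u(0)\mapsto u(T)$ is thus order preserving and Lipschitz from the $L^2$-norm to the $L^\infty$-norm. In particular, \emph{a monotone orbit of $P$ that is bounded in $L^2$ converges in $L^\infty$ to a fixed point}. We write $S_\xi:=e^{\mu T}U_{h[\xi]}(T,0)$.

\begin{lemma}\label{lem:nec}
If \eqref{eq:main} has a positive solution, then $\mu_1(0)<\mu<\mu^*$. Two positive solutions with $u_1\leq u_2$ are equal.
\end{lemma}

\begin{proof}
A positive solution $u$ is a principal eigenfunction, so $\mu=\mu_1(h[u])$. Since $h[u]\neq0$ and $h[u]\leq h[\|u\|_\infty]$, the first claim follows from \eqref{eq:limit}.

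If $u_1\leq u_2$, then $h[u_1]\leq h[u_2]$, and these potentials have the same principal eigenvalue. Hence $h[u_1]=h[u_2]$, and $u_2$ is a multiple of $u_1$. As $h$ is strictly increasing on a set of positive measure, the factor is $1$.
\end{proof}

\begin{lemma}\label{lem:subsuper}
Let $f\in L^\infty(\Omega)$ be positive a.e.
\begin{enumerate}[\upshape(i)]
\item For each $\xi>0$ there is $0\leq f_\xi\in L^\infty(\Omega)$ such that $Pf'\leq S_\xi f'+f_\xi$ for all bounded $f'\geq0$.
\item If $\mu<\mu^*$, then there is a bounded $\overline f\geq f$ with $P\overline f\leq\overline f$.
\item If $\mu>\mu_1(0)$, then there is $\underline f\neq0$ with $0\leq\underline f\leq f$ and $P\underline f\geq\underline f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Considering the cases $u\geq\xi$ and $u<\xi$, we see that $h[u]u\geq h[\xi](u-\xi)$. So $\dot u+A(t)u+h[\xi]u-\mu u\leq\xi h[\xi]$, and we can take
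\[
f_\xi:=\int_0^Te^{\mu(T-s)}U_{h[\xi]}(T,s)\,\xi h[\xi](s)\,ds .
\]

(ii) By \eqref{eq:limit} we can choose $\xi$ with $\spr(S_\xi)<1$. Then $\overline f:=\sum_{i\geq0}S_\xi^i(f+f_\xi)$ is bounded, $\overline f\geq f$, and $P\overline f\leq S_\xi\overline f+f_\xi\leq\overline f$.

(iii) Choose $\xi>0$ so small that $\spr(S_\xi)>1$. By \eqref{eq:spr}, $\spr(1_DS_\xi1_D)>1$ for $D=\{f>1/n\}$ with $n$ large. A corresponding non-negative eigenfunction $\chi$ is bounded, vanishes off $D$ and satisfies $S_\xi\chi\geq\chi$. For small $\delta>0$ we have $\delta\chi\leq f$, and the solution starting from $\delta\chi$ stays below $\xi$ on $[0,T]$. Hence $P(\delta\chi)\geq\delta S_\xi\chi\geq\delta\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $u(0)$ by $u(T)$, we may assume that $f:=u(0)$ is positive a.e. By \eqref{eq:lip} it suffices to consider the times $nT$, and the exponential growth rates in $L^2$ and $L^\infty$ agree.

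(i) The orbit of $\overline f$ decreases to a fixed point, which is $0$ by Lemma~\ref{lem:nec}.

(ii) The orbits of $\underline f$ and $\overline f$ converge to ordered non-zero fixed points. These coincide by Lemma~\ref{lem:nec}. So a positive periodic solution exists and $P^nf$ converges. Given two initial values, the limits belonging to their minimum and their maximum are ordered and hence equal. The limit is therefore independent of $f$, which proves uniqueness and global attraction. The convergence is uniform on order intervals whose lower end is non-zero. Together with \eqref{eq:lip} this gives stability.

Now assume (D). The linearisation at $u_\mu$ has the potential $m_0:=h[u_\mu]+u_\mu(\partial_\xi h)[u_\mu]$. We have $\mu_1(m_0)>\mu_1(h[u_\mu])=\mu$, which is linear stability. For $\delta>0$ let $m_\delta(x,t)$ be the minimum of $\partial_\xi(\xi h)(x,t,\xi)$ over $\xi\geq0$ with $|\xi-u_\mu(x,t)|\leq\delta$. For large $t$, the difference $u-u_\mu$ solves a linear equation with potential at least $m_\delta$. Thus, for large $s$ and $t\geq s$,
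\[
|u(t)-u_\mu(t)|\leq e^{\mu(t-s)}U_{m_\delta}(t,s)|u(s)-u_\mu(s)| .
\]
Since $\mu_1(m_\delta)\to\mu_1(m_0)$ as $\delta\to0$, the difference decays at every exponential rate below $\mu_1(m_0)-\mu$.

(iii) The orbit of $\underline f$ increases, and by Lemma~\ref{lem:nec} it cannot be bounded in $L^2$. So $\|u(t)\|_2\to\infty$. By Lemma~\ref{lem:subsuper}(i), $P^nf\leq S_\xi^nf+\sum_{i<n}S_\xi^if_\xi$, where $\spr(S_\xi)>1$. Hence the growth rate is at most $\mu-\mu_1(h[\xi])$ for every $\xi$, and so at most $\mu-\mu^*$.

For the lower bound, let $S$ be as in \eqref{eq:S} with $m_n=h[n]$. Since $u$ is bounded on bounded time intervals, $P^nf\geq e^{\mu nT}S^nf$. Lemma~\ref{lem:class} gives $S^*\psi_*\geq e^{-\mu^*T}\psi_*$. Therefore $\langle P^nf,\psi_*\rangle\geq e^{(\mu-\mu^*)nT}\langle f,\psi_*\rangle$, and $\langle f,\psi_*\rangle>0$.
\end{proof}

\section{Finiteness of the threshold}

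This section contains the proof of Theorem~\ref{thm:corridor}. By Theorem~\ref{thm:var}, (a) and (b) are equivalent, and $\mu^*(b)=\mu^*(1_E)$. As (c) implies (d), two implications remain.

\begin{proposition}\label{prop:suff}
If $\eps_N$ is small enough, then \textup{(d)} implies \textup{(b)}.
\end{proposition}

\begin{proof}
Since $H_0^1(\Omega)\subseteq V$, a migration for the Dirichlet problem is also a migration for $V$. So it suffices to bound $\mu_1(\gamma1_E)$, uniformly in $\gamma$, for the Dirichlet Laplacian.

Let $(y,R)$ be an $\eps$-corridor. Put $t_0:=0$, $R_i:=R(t_i)$, $t_{i+1}:=t_i+R_i^2/8$ and $B_i:=B(y(t_i),R_i/2)$. On $[t_i,t_{i+1}]$ we have $\frac34R_i^2\leq R^2\leq\frac54R_i^2$, and $y$ moves by at most $R_i/(4\sqrt3)$. Hence $B_{i+1}\subseteq B(y(t_i),3R_i/4)$.

Let $D\subseteq B_i$ with $|D|\geq|B_i|/2$. Put $B^*:=B(y(t_i),R_i)$ and $F:=E\cap(B^*\times(t_i,t_{i+1}))$. Let $u^\gamma$ solve $\partial_tu-\Delta u+\gamma1_Fu=0$ in $B^*$ with zero boundary values and $u(t_i)=1_D$. By scaling and the positivity of the Dirichlet heat kernel of a ball, $u^0(t_{i+1})\geq2c_1$ on $B_{i+1}$, where $c_1\in(0,1)$ depends only on $N$.

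Let $z$ be the bounded solution of the same equation on $\R^N\times(t_i,\infty)$ with $z(t_i)=1$. Then $0\leq u^\gamma\leq z$ and $G*(\gamma1_Fz)=1-z\leq1$. By the definition of capacity,
\[
\int_{B^*}(u^0-u^\gamma)(t_{i+1})\,dx\leq\iint\gamma1_Fu^\gamma\leq\iint\gamma1_Fz\leq\capa(F)\leq\eps R_i^N .
\]
If $\eps$ is small, depending only on $N$, it follows that $u^\gamma(t_{i+1})\geq c_1$ on at least half of $B_{i+1}$. By comparison and induction, $U_{\gamma1_E}(t_i,0)1_{B_0}\geq c_1^i$ on at least half of $B_i$. Since $t_i\geq i\min R^2/8$, we conclude that $\mu_1(\gamma1_E)\leq8\log(1/c_1)/\min R^2$ for all $\gamma$.
\end{proof}

For the rest of the section we fix a migration with $\rho=0$ a.e.\ on $E$. Its energy density is
\[
e:=|\nabla w|^2+\rho|v|^2 .
\]
We extend $\rho$ and $e$ by zero outside $\Omega\times\R$, and note that $e=0$ a.e.\ on $\{\rho=0\}$. For $z=(x,t)$ we write $C(z,r)$ for $C(x,t,r)$. The first step is a parabolic form of Maz'ya's capacitary Poincar\'e inequality.

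\begin{lemma}\label{lem:cap}
There is $c=c(N)$ such that, whenever $B(x,2r)\subseteq\Omega$,
\[
\capa\bigl(E\cap C(z,r)\bigr)\,\frac1{|C(z,2r)|}\iint_{C(z,2r)}\rho\leq c\iint_{C(z,2r)}e .
\]
\end{lemma}

\begin{proof}
The inequality is invariant under parabolic scaling and homogeneous in $\rho$. So we may assume that $z=0$, $r=1$ and that $\rho$ has mean $1$ on $D:=C(0,2)$. Put $\sigma:=\iint_De$.

Fix $\zeta\in C_c^\infty(B(0,2))$ with $\int\zeta^2=1$, and let $\ell(t):=\|\zeta w(t)\|_2$. The continuity equation gives $|(\ell^2)'|\leq c\,\ell\,\|wv(t)\|_{L^2(B(0,2))}$. So $\ell$ oscillates by at most $c\sqrt\sigma$ on $(-4,4)$. Poincar\'e's inequality gives
\[
\|w(t)-\ell(t)\|_{L^2(B(0,2))}\leq c\|\nabla w(t)\|_{L^2(B(0,2))} .
\]
Thus $\|w-\ell(0)\|_{L^2(D)}\leq c\sqrt\sigma$. By the normalisation, $\|w-1\|_{L^2(D)}\leq c\sqrt\sigma$ as well. Hence $D':=D\cap\{\rho<1/4\}$ has measure at most $c\sigma$.

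Let $f$ be admissible in the definition of $\capa(E\cap C(0,1))$, and put $I:=\iint f$ and $p:=G*f$. Then $0\leq p\leq1$ and $\partial_tp-\Delta p=f$. The energy identity gives $\iint|\nabla p|^2\leq\iint fp\leq I$. Choose $\chi\in C_c^\infty(D)$ with $\chi=1$ on $C(0,1)$, and a smooth $\Phi$ with $\Phi(0)=1$ and $\Phi=0$ on $[1/4,\infty)$. Then $f\chi\Phi(\rho)=f$. Applying \eqref{eq:chain} to $(\Phi(\rho)-1)\chi p$, we obtain
\begin{align*}
I&=\iint\bigl(\chi\Phi(\rho)\partial_tp+\nabla(\chi\Phi(\rho))\cdot\nabla p\bigr)\\
&=\iint\bigl(-\rho v\cdot\nabla(\Phi'(\rho)\chi p)-\Phi(\rho)p\,\partial_t\chi+\nabla(\chi\Phi(\rho))\cdot\nabla p\bigr).
\end{align*}
The last integrand vanishes off $D'$. On $D'$ we have $|\nabla\rho|+\rho|v|\leq c\sqrt e$, so the integrand is at most $c(1+e)+c\sqrt{1+e}\,|\nabla p|$. Therefore $I\leq c\sigma+c\sqrt{\sigma I}$, and $I\leq c\sigma$.
\end{proof}

Call $z\in\Omega\times\R$ \emph{regular} if it is a Lebesgue point of $\rho$ and of $e$ with respect to the cylinders $C(z,r)$, and $\rho(z)>0$. Almost every point of $\{\rho>0\}$ is regular. At a regular point Lemma~\ref{lem:cap} gives $\capa(E\cap C(z,r))=O(r^{N+2})$ as $r\to0$.

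To pass from points to paths we use the superposition principle \cite[Theorem~8.2.1]{AGS}. It states that a narrowly continuous solution of the continuity equation in $\R^N$, consisting of probability measures and having finite kinetic energy, is the family of time marginals of a probability measure on absolutely continuous integral curves of $v$. We apply it on $[0,T]$ and concatenate the periods as a Markov chain, using $\rho(0)=\rho(T)$. This yields a probability measure $\mathbb P$ on continuous paths $X\colon\R\to\overline\Omega$ with these properties:
\begin{itemize}
\item $\mathbb P$ is invariant under the time shift by $T$;
\item $X_t$ has density $\rho(t)$ for every $t$;
\item almost surely $X\in H^1_{\mathrm{loc}}$ and $\dot X_t=v(X_t,t)$ for a.e.\ $t$.
\end{itemize}

\begin{lemma}\label{lem:dirichlet}
Almost surely $X$ does not meet $\Gamma_0$.
\end{lemma}

\begin{proof}
Put $F:=\int_0^T\rho\,dt\in V\cap L^\infty(\Omega)$, and let $\chi\in C_c^\infty(\R^N\setminus\Gamma_0)$. If $X$ meets $\Gamma_0$ during $[0,T]$, then
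\[
1\leq\frac1T\int_0^T|1-\chi(X_t)|\,dt+\int_0^T|\nabla\chi(X_t)||\dot X_t|\,dt .
\]
The probability of this event is therefore at most
\[
\frac1T\int_\Omega F|1-\chi|+\Bigl(\int_\Omega F|\nabla\chi|^2\Bigr)^{1/2}\Bigl(\iint_Q\rho|v|^2\Bigr)^{1/2}.
\]
By density this bound holds for all $\chi\in V$. Take $\chi=\min\{F/\delta,1\}$. The first integral is at most $\delta|\Omega|$. Since $|\nabla F|^2\leq4F\int_0^T|\nabla w|^2\,dt$, the second is at most $4\int_{\{0<F<\delta\}}\int_0^T|\nabla w|^2\,dt\,dx$. Both tend to $0$ with $\delta$.
\end{proof}

The paths may touch $\Gamma_1$, so we push them inwards. Let $K\subseteq\Omega\cup\Gamma_1$ and $K_0\subseteq\Omega$ be compact. There are a field $\bn\in C_c^\infty(\R^N,\R^N)$ vanishing on $K_0$ and a constant $M\geq2$ such that, for $x\in K$, small $r$ and $u\in H^1(\Omega)$,
\begin{equation}\label{eq:push}
\begin{gathered}
B(x+r\bn(x),2r)\subseteq\Omega\cap B(x,Mr),\\
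\int_{B(x,2r)\cap\Omega}u^2\leq M\int_{B(x+r\bn(x),2r)}u^2+Mr^2\int_{B(x,Mr)\cap\Omega}|\nabla u|^2 .
\end{gathered}
\end{equation}
To construct $\bn$, cover $K\cap\partial\Omega$ by finitely many Lipschitz charts. In each chart, a step of length $s$ along the inward axis increases the distance to $\partial\Omega$ by at least a fixed multiple of $s$. Combine these directions by a partition of unity and multiply by a large constant. The second line of \eqref{eq:push} is Poincar\'e's inequality on a ball, or on a piece of a chart that is bi-Lipschitz to a cube of size $r$.

Given $\eps'>0$, call $(x,t)\in K\times\R$ \emph{$r$-bad} if $\capa\bigl(E\cap C(x+r\bn(x),t,r)\bigr)>\eps'r^N$.

\begin{lemma}\label{lem:bad}
Let $I$ be a bounded interval. The (outer) probability that $(X_t,t)$ is $r$-bad for some $t\in I$ tends to $0$ as $r\to0$.
\end{lemma}

\begin{proof}
Below, $c$ is independent of $r$. By Lemma~\ref{lem:cap} and \eqref{eq:push}, an $r$-bad point $z$ satisfies
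\begin{equation}\label{eq:bad}
r^{-2}\iint_{C(z,2r)}\rho\leq c\iint_{C(z,Mr)}e .
\end{equation}
Choose a maximal family of $r$-bad points $z_i\in K\times I$ with $z_i\notin C(z_j,r)$ for $i\neq j$. The cylinders $C(z_i,r)$ cover the bad points in $K\times I$, and the cylinders $C(z_i,Mr)$ have bounded overlap.

Take $\chi_i\in C_c^\infty(C(z_i,2r))$ equal to $1$ on $C(z_i,r)$, with $r|\nabla\chi_i|+r^2|\partial_t\chi_i|\leq c$. If the graph of $X$ meets $C(z_i,r)$, then $\chi_i(X_t,t)$ has total variation at least $1$. By \eqref{eq:bad}, the probability of this is at most
\[
\iint\rho\bigl(|\partial_t\chi_i|+|v||\nabla\chi_i|\bigr)\leq c\iint_{C(z_i,2r)}\bigl(r^{-2}\rho+\rho|v|^2\bigr)\leq c\iint_{C(z_i,Mr)}e .
\]
Summing over $i$ gives the bound $c\iint_{N_r}e$, where $N_r:=\bigcup_iC(z_i,Mr)$.

A regular point $z$ does not lie in $N_r$ once $r$ is small. Indeed, if $z\in C(z_i,Mr)$, then the left side of \eqref{eq:bad} at $z_i$ is comparable to $\rho(z)r^N$, while the right side is $O(r^{N+2})$. Since $e=0$ a.e.\ outside the regular points, $\iint_{N_r}e\to0$ by dominated convergence.
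\end{proof}

It remains to close up a path. We do this near regular points, where \eqref{eq:clear} is available at all small scales.

\begin{proposition}
Assertion \textup{(b)} implies \textup{(c)}.
\end{proposition}

\begin{proof}
Let $\eps>0$ and $\eps':=8^{-N}\eps$. By Egorov's theorem and Lemma~\ref{lem:cap}, there are $r_1>0$ and a $T$-periodic measurable set $Z$ of regular points with $\iint_{Z\cap Q}\rho>0$ such that
\begin{equation}\label{eq:Z}
B(x,2r_1)\subseteq\Omega,\qquad\capa\bigl(E\cap C(z,r)\bigr)\leq\eps'r^N\qquad\text{for }z=(x,t)\in Z,\ r\leq r_1 .
\end{equation}

\emph{Step 1: a nearly closed path.} By the continuity of translations in $L^2$,
\[
\int_0^T\mathbb P\bigl((X_t,t)\in Z,\ (X_{t+\tau},t+\tau)\in Z\bigr)\,dt\to\iint_{Z\cap Q}\rho>0\qquad\text{as }\tau\to0 .
\]
By Chebyshev's inequality,
\[
\int_0^T\mathbb P\bigl(|X_{t+\tau}-X_t|>\sqrt\tau\bigr)\,dt\leq\tau\iint_Q\rho|v|^2 .
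\]
After shifting the origin of time, we therefore find $\tau\in(0,T)$ with $3\sqrt\tau\leq r_1$, and a ball $B$ of diameter $\sqrt\tau$, such that the event
\[
(X_0,0)\in Z,\qquad(X_\tau,\tau)\in Z,\qquad|X_\tau-X_0|\leq\sqrt\tau,\qquad X_0\in B
\]
has positive probability. By Poincar\'e's recurrence theorem there is $k\geq1$ such that, with positive probability, this event occurs both for $X$ and for its shift by $kT$. In that case $x_-:=X_{kT}$ and $x_+:=X_\tau$ satisfy
\begin{equation}\label{eq:ends}
(x_-,0)\in Z,\qquad(x_+,\tau)\in Z,\qquad|x_+-x_-|\leq2\sqrt\tau .
\end{equation}
By Lemma~\ref{lem:dirichlet} there is a compact set $K\subseteq\Omega\cup\Gamma_1$ such that, still with positive probability, also $X([\tau,kT])\subseteq K$. Choose $\bn$ for this $K$ and for $K_0:=\{x\in\Omega\colon\dist(x,\partial\Omega)\geq2r_1\}$.

Now take $r$ small, with $r^2\leq\tau/5$ and $r\|\nabla\bn\|_\infty\leq1$. By Lemma~\ref{lem:bad} we can fix a path with all the above properties that has no $r$-bad point during $[\tau,kT]$. We can also require that $\int|\dot X|^2\,dt\leq1/16$ on every subinterval of length $r^2$, because the probability of this tends to $1$ as $r\to0$.

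\emph{Step 2: the corridor on $[\tau,kT]$.} Put $Y_t:=X_t+r\bn(X_t)$. Then $Y_\tau=x_+$ and $Y_{kT}=x_-$, and $|Y_t-Y_s|\leq r/2$ for $|t-s|\leq r^2$. Let $y$ be the piecewise linear interpolant of $Y$ on a partition with steps between $r^2/2$ and $r^2$, and let $R:=r/2$. Then $|\dot y|\leq1/r$ and $|y(t)-Y_t|\leq r/2$. Hence $C(y(t),t,R)\subseteq C(Y_t,t,r)$. As $(X_t,t)$ is not $r$-bad, \eqref{eq:clear} holds.

\emph{Step 3: the corridor on $[0,\tau]$.} Let $y$ be affine from $x_-$ to $x_+$, and put
\[
R(t)^2:=\frac{r^2}4+\frac1{10}\min\{t,\tau-t\}\leq\frac\tau{10}.
\]
By \eqref{eq:ends}, $R(|\dot y|+|\dot R|)\leq2/\sqrt{10}+1/20<1$. For $t\leq\tau/2$ we have $t\leq10R(t)^2$ and $|y(t)-x_-|\leq2\sqrt t\leq7R(t)$. Thus
\[
C(y(t),t,R(t))\subseteq C(x_-,0,8R(t)),\qquad8R(t)\leq r_1 ,
\]
and \eqref{eq:clear} follows from \eqref{eq:Z}. For $t\geq\tau/2$ the same argument applies with $(x_+,\tau)$.

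The two pieces match at their end points. Their $kT$-periodic extension is an $\eps$-corridor.
\end{proof}

\section{Periodic paths in the refuge}\label{sec:path}

By Theorem~\ref{thm:corridor}, in deciding whether $\mu^*(b)$ is finite we may replace the given problem by the Dirichlet Laplacian. This makes Brownian motion available. Let $\mathbb W$ be the $\sigma$-finite law of two-sided Brownian motion with generator $\Delta$ and with $X_0$ distributed according to Lebesgue measure. It is invariant under translations of the graph of $X$ in $\R^{N+1}$. The paths whose graph meets a given compact set have finite measure. The next lemma adapts the familiar translation argument for domains with the segment property.

\begin{lemma}\label{lem:touch}
Let $b$ have the segment property. For $\mathbb W$-almost every path and all $t$, if $(X_t,t)\in(\Omega\times\R)\setminus Q_0$, then the graph of $X$ spends positive time in $E$ during every neighbourhood of $t$.
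\end{lemma}

\begin{proof}
Let $K$ and $\be$ be as in the segment property. For $s\in[0,1]$ let $A_s$ be the set of paths whose graph meets $K+s\be$ but not $K+(s,s+1]\be$. These sets are pairwise disjoint. They have equal measure by translation invariance, and they lie in a set of finite measure. So $\mathbb W(A_0)=0$.

Apply this to the intersections of the sets $K$ with closed rational balls, and to the vectors $\be/j$ for $j\in\mathbb N$. It follows that, for almost every path, each point of the graph in $(\Omega\times\R)\setminus Q_0$ is a limit of points of the graph in $Q_+$. The set $Q_+$ is open, and almost every path spends no time in the null set $Q_+\setminus E$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
A $kT$-periodic path in $Q_0$ can be smoothed. Together with a small constant radius it then forms an $\eps$-corridor for every $\eps$, so $\mu^*(b)<\infty$.

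Conversely, let $\mu^*(b)<\infty$. Let $S$ be the operator in \eqref{eq:S} for the Dirichlet Laplacian and $m_n=n1_E$. By Theorem~\ref{thm:corridor}, $\spr(S)>0$. Say that a path \emph{survives} on an interval if it stays in $\Omega$ and its graph spends no time in $E$ there. By the Feynman--Kac formula, for measurable $D_0,\dots,D_n\subseteq\Omega$,
\[
\langle1_{D_n}S\cdots1_{D_1}S1_{D_0},1\rangle=\mathbb W\bigl(X\text{ survives on }[0,nT],\ X_{jT}\in D_j\text{ for }0\leq j\leq n\bigr).
\]
By Lemma~\ref{lem:touch}, almost every such path has its graph in $Q_0$ for $0<t<nT$.

Put $D:=\{x\colon(x,0)\in Q_0\}$. It follows that $S1_DS=S^2$. Hence $S^{n+1}=S(1_DS1_D)^{n-1}S$ for $n\geq2$, and so $\spr(1_DS1_D)\geq\spr(S)>0$. By \eqref{eq:spr} there is a compact set $K\subseteq D$ with $\spr(1_KS1_K)>0$. For every $n$ there is therefore a continuous path on $[0,nT]$ with graph in $Q_0$ and with $X_{jT}\in K$ for $0\leq j\leq n$.

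Cover $K$ by finitely many open balls whose closures lie in $D$. If $n$ is large, two points $X_{iT}$ and $X_{jT}$ with $i<j$ lie in the same ball $B$. For small $\delta$ we have $B\times[jT-\delta,jT]\subseteq Q_0$ and $X_{jT-\delta}\in B$. On $[jT-\delta,jT]$ replace the path by the segment from $X_{jT-\delta}$ to $X_{iT}$. Extending from $[iT,jT]$ gives a $(j-i)T$-periodic path in $Q_0$.

Finally, if $N=1$ and $y$ is a $kT$-periodic path in $Q_0$, then $t\mapsto\min_{0\leq j<k}y(t+jT)$ is a $T$-periodic path in $Q_0$.
\end{proof}

The two examples below show that neither the integer $k$ nor the segment property can be omitted from Theorem~\ref{thm:path}.

\begin{example}
Let $N\geq2$, $k\geq2$ and $\Omega=B(0,2)$. Put
\[
y(t):=\Bigl(\cos\frac{2\pi t}{kT},\ \sin\frac{2\pi t}{kT},\ 0,\dots,0\Bigr).
\]
Choose $\delta\in(0,1)$ so small that the closed balls of radius $\delta$ about the points $y(t+jT)$, $0\leq j<k$, are disjoint. Their union is $T$-periodic in $t$. Let $b\geq0$ be a smooth $T$-periodic function that vanishes exactly on this union. Then $\mu^*(b)<\infty$ by Theorem~\ref{thm:path}. A continuous path in the zero set of $b$ has to follow one of the balls. So even the closed zero set contains no $jT$-periodic path with $1\leq j<k$.
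\end{example}

\begin{example}
Let $N\geq1$, and let $(z_i)$ be dense in $Q$. Let $E$ be the part in $\Omega\times\R$ of the union of the cylinders $C(z_i,r_i)$ and their translates by multiples of $T$. Let $b\geq0$ be smooth, $T$-periodic and positive exactly on $E$. Capacity is countably subadditive, and $\capa(C(z,r))=c_Nr^N$ by scaling. So if $\sum_ir_i^N$ is small enough, a constant path with a constant radius is an $\eps_N$-corridor. Hence $\mu^*(b)<\infty$, although $Q_0=\emptyset$.

Stationary examples of this kind are known; see \cite[Remark~4.1]{DL}. For $N=1$ there are none, because a non-zero function in $H^1(\Omega)$ is non-zero on a whole interval. The example shows that a moving refuge needs no interior even in one dimension.
\end{example}

\end{document}
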